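\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\de}{\partial}
\newcommand{\K}{K\"{a}hler}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gh}{\mathfrak{h}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}

\begin{document}

\title[Curvature identities and solitons in homogeneous domains]{Curvature identities and solitons induced by homogeneous bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a \K\ manifold, not necessarily complete, with a holomorphic isometry into a homogeneous bounded domain. We prove that the domain contains a homogeneous complex submanifold of the same dimension which satisfies every polynomial curvature identity of $g$. We also prove that every gradient \K\ soliton structure on $(M,g)$, for an arbitrary polynomial curvature flow, is trivial. In particular, if $g$ is extremal then its scalar curvature is a negative constant, and only finitely many constants occur in a given domain. Finally, $g$ does not share even its Ricci form with a metric induced by a product of flat and projective spaces. These results strengthen both parts of a theorem of Loi and Mossa \cite{LM}.
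\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Calabi \cite{Cal} it has been known that a holomorphic isometry into a finite dimensional complex space form imposes strong conditions on a \K\ metric, even locally. For the complex hyperbolic space the basic result is the following. Throughout, manifolds are connected and of finite positive dimension, and they need not be complete.

\vskip 0.3cm
\noindent
{\bf Theorem A (Umehara \cite{U1,U2})}
{\em A \K\ submanifold of a complex hyperbolic space has no holomorphic isometry into a complex Euclidean space. If it is Einstein, then it is totally geodesic.}
\vskip 0.3cm

A {\em homogeneous bounded domain} $(\Omega,g_\Omega)$ is a bounded domain with a \K\ metric whose holomorphic isometries act transitively. Cheng and Hao \cite{CH} extended the first assertion of Theorem A to the Bergman metric of such a domain. Loi and Mossa treated all homogeneous metrics. They also considered \K-Ricci solitons (KRS), that is, solutions of $\Ric_g=\lambda g+L_Xg$ with $\lambda\in\R$ and $X$ a real holomorphic vector field.

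\vskip 0.3cm
\noindent
{\bf Theorem B (Loi--Mossa \cite[Theorem 1.1]{LM})}
{\em Suppose that $(M,g)$ has a holomorphic isometry into a homogeneous bounded domain. If $(g,X)$ is a KRS, then $g$ is \K-Einstein (KE). Moreover, $g$ is not induced by a definite or indefinite complex Euclidean space.}
\vskip 0.3cm

Later work enlarged the ambient space. The next result builds on \cite{LM2}.

\vskip 0.3cm
\noindent
{\bf Theorem C (Loi--Mossa--Zuddas \cite{LMZ})}
{\em Let $\Omega$ be a homogeneous bounded domain, $\mathcal C$ a flag manifold and $\mathcal E$ a definite or indefinite flat space. Every KRS induced by $\mathcal C\times\Omega$ is KE, and $\Omega$ has no \K\ submanifold in common with $\mathcal E\times\mathcal C$.}
\vskip 0.3cm

The proofs of Theorems B and C rest on the fact that the Ricci soliton equation, or an equality between two metrics, integrates to an identity between potentials. They do not apply to an equation for the scalar curvature, or for higher invariants. In this paper we keep the ambient space of Theorem B and allow arbitrary polynomial curvature equations.

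A {\em natural tensor} $T(g)$ is an expression formed from $g$, $g^{-1}$, the complex structure $J$, the curvature tensor and its covariant derivatives, by tensor products, permutations, contractions and linear combinations with constant coefficients. A scalar natural tensor is a {\em curvature invariant}. A {\em Killing potential} is a real function $f$ whose gradient is real holomorphic. The metric is {\em extremal} if its scalar curvature $s$ is a Killing potential. Given a natural symmetric $2$-tensor $T$, a {\em gradient $T$-soliton} is a pair $(g,f)$, with $f$ a Killing potential, such that
\begin{equation}\label{Tsol}
T(g)=\lambda g+L_{\nabla f}\,g,\qquad \lambda\in\R .
\end{equation}
Such pairs give self-similar solutions of the flow $\de_tg=-T(g)$. Gradient KRS are the case of the Ricci flow, and extremal metrics are gradient solitons of the Calabi flow. We write $\Delta=\operatorname{div}\nabla$.

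\begin{theor}\label{mainteor}
Suppose that a \K\ manifold $(M,g)$ of complex dimension $n$ has a holomorphic isometry into a homogeneous bounded domain $(\Omega,g_\Omega)$.
\begin{itemize}
\item[(i)] There is a closed $n$-dimensional complex submanifold $M_0\subset\Omega$, which is an orbit of a group of holomorphic isometries of $\Omega$, such that every natural tensor vanishing identically on $M$ also vanishes on $M_0$.
\item[(ii)] Let $(a,b,c)\in\R^3\setminus\{0\}$ satisfy $a\neq0$ or $bc\geq0$. If $f$ is a Killing potential and
$$a|\nabla f|^2+b\,\Delta f+cf$$
equals a curvature invariant of $g$, then $f$ is constant. In particular, for every $T$, every gradient $T$-soliton $(g,f)$ has $f$ constant.
\item[(iii)] If $g$ is extremal, then its scalar curvature is constant. The constant belongs to a finite set of negative numbers depending only on $(\Omega,g_\Omega)$.
\item[(iv)] If $\Ric_g=\lambda g+L_Xg$ for a smooth vector field $X$, not assumed holomorphic, then $g$ is KE with negative Einstein constant.
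\item[(v)] Let $(P,g_P)$ be a product of a definite or indefinite complex Euclidean space and of projective spaces with nonzero real multiples of their Fubini--Study metrics. There is no holomorphic map $\eta:M\to P$ such that $\eta^*g_P$ is nondegenerate and has the same Ricci form as $g$. In particular $\eta^*g_P$ never has the same volume form as $g$.
\end{itemize}
\end{theor}

Parts (iv) and (v) contain Theorem B. A flag manifold is a \K\ submanifold of a product of rescaled projective spaces, so (v) also strengthens the second assertion of Theorem C. The first assertion of Theorem B is used in the proof of (iv), and nowhere else.

By (i), a system of polynomial curvature equations has a local solution among the \K\ submanifolds of $\Omega$ if and only if it has a homogeneous one of the same dimension. We shall see that $M_0$ has negative definite Ricci tensor. Hence, for instance, the Ricci tensor of every \K\ submanifold of $\Omega$ is nondegenerate on a dense open set.

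Part (ii) uses only the trace of \eqref{Tsol}. It also covers the generalized quasi-Einstein metrics of Guan \cite{Gu} and the metrics of constant $\mu$-scalar curvature of Inoue \cite{In}. Whether induced extremal metrics have constant scalar curvature was asked for complex space forms by Loi, Salis and Zuddas \cite{LSZ}, who settled the radial case.

The theorem is sharp in several respects. A Killing potential on a hyperbolic disc of curvature $\lambda<0$ has $\Delta f+2\lambda f$ constant, so (ii) fails for every excluded triple $(a,b,c)$. The holomorphicity of $\nabla f$ cannot be dropped for general $T$, since every metric solves \eqref{Tsol} with $T=2\operatorname{Hess}s$, $\lambda=0$ and $f=s$. In (iii) the metric need not be Einstein, as a product of two discs of different curvatures shows. By (i), the constants which occur in (iii) are exactly the scalar curvatures of the homogeneous complex submanifolds of $\Omega$. We do not know whether, for a general $T$, solitons with a holomorphic vector field which is not a gradient are trivial as well.

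The proof has two ingredients. First, a curvature identity of $g$ extends to the Zariski closure of the set of jets of the immersion. This is a geometric form of the polarization arguments of Huang and Yuan \cite{HY}, also used in \cite{CH,LM}. Second, this closure reaches $\de\Omega$ even when $M$ does not, and Theorem \ref{key} provides a way of approaching $\de\Omega$ along which the geometry becomes homogeneous. The closest precedent known to us is the theorem of Chan and Mok \cite{CM} that a holomorphic curve exiting a bounded symmetric domain is asymptotically totally geodesic at a general boundary point. Boundary behaviour was also used by Ebenfelt and Ganguly \cite{EG} to study extremal Bergman metrics.

Section \ref{secsemi} proves Theorem \ref{key}. Section \ref{sechom} describes the homogeneous submanifolds that we need, and Section \ref{secmain} proves Theorem \ref{mainteor}.

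\section{A result on semialgebraic functions}\label{secsemi}

We refer to \cite{BCR} for the basic properties of semialgebraic sets. Consider the following data:
\begin{itemize}
\item an open convex semialgebraic set $C\subset\C^N$ containing no complex affine line;
\item a smooth irreducible complex affine variety $V$ and a morphism $\pi:V\to\C^N$ such that $V^+=\pi^{-1}(C)$ is not empty;
\item an algebraic subbundle $\DD\subset TV$ on whose fibres $d\pi$ is injective.
\end{itemize}
We identify $TV$ with the real tangent bundle. For $x\in V^+$ and a real function $u$ differentiable at $x$, put
$$
B_x=\{v\in\DD_x \mid \pi(x)+\zeta\, d\pi(v)\in C \text{ for all } \zeta\in\C,\ |\zeta|<1\},\qquad
\|du\|_x=\sup_{v\in B_x}|du(v)| .
$$

\begin{theor}\label{key}
Let $G$ be a dense open semialgebraic subset of $V^+$, and let $\UU$ be a finite set of real analytic semialgebraic functions on $G$. There are a sequence $x_\nu\in G$, convergent in $V$, and a constant $K$ such that for every $u\in\UU$:
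\begin{itemize}
\item[(a)] $\|du\|_{x_\nu}\leq K|u(x_\nu)|$ for all $\nu$;
\item[(b)] either $|u(x_\nu)|\to\infty$ or $\|du\|_{x_\nu}\to0$.
\end{itemize}
\end{theor}

We need some elementary convex geometry. A {\em supporting function} at $z\in\de C$ is a complex affine function $\ell$ with $\ell(z)=0$ and $\Re\ell>0$ on $C$. Its linear part is denoted by $\ell'$. For any supporting function $\ell$ and any $z_1,w\in\C^N$,
\begin{equation}\label{disc}
z_1+\zeta w\in\ov C\ \text{ for all } |\zeta|<1\quad\Longrightarrow\quad |\ell'(w)|\leq\Re\ell(z_1).
\end{equation}
Since $C$ contains no complex line, the forms $\ell'$ span $(\C^N)^*$. Hence the sets $B_x$ are uniformly bounded when $x$ stays in a compact subset of $V$.

For $z\in\de C$ let $\Lambda_z$ be the complex vector space of all $w$ such that $z+\zeta w\in\ov C$ for all small $\zeta\in\C$. Let $C_z$ be the interior of $\ov C\cap(z+\Lambda_z)$ in $z+\Lambda_z$. It is a convex semialgebraic set containing $z$. By \eqref{disc}, it contains no complex line, and every supporting function at $z$ vanishes on $z+\Lambda_z$. Any two points of $C_z$ lie in an open segment contained in $\ov C$. Hence all points of $C_z$ have the same space $\Lambda_z$ and the same supporting functions.

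Finally, a holomorphic disc $\sigma(\zeta)=z+\sum_{k\geq1}w_k\zeta^k$ with values in $\ov C$ lies in $z+\Lambda_z$. Indeed, for small $r>0$ and all real $\alpha$, convexity gives
$$
z+\tfrac12 r^ke^{i\alpha}w_k=\frac1{2\pi}\int_0^{2\pi}\sigma(re^{i\theta})\bigl(1+\cos(k\theta-\alpha)\bigr)\,d\theta\in\ov C,
$$
so that $w_k\in\Lambda_z$.

\begin{proof}[Proof of Theorem \ref{key}]
We use induction on $m=\dim_\C V$. If $\DD=0$, and in particular if $m=0$, a constant sequence works. Assume $\DD\neq0$.

\smallskip
\noindent{\em Step 1: the general boundary point.}
The boundary $\de V^+$ of $V^+$ in $V$ has real dimension $2m-1$. Otherwise it would not disconnect $V$, and we would have $\pi(V)\subset\ov C$. Each regular function $\ell\circ\pi$, with $\ell$ supporting, would then omit a half-plane and so be constant. Thus $\pi$ would be constant, contrary to $\DD\neq0$.

Choose a real algebraic set $Z\subset V$ of dimension at most $2m-2$ such that $\Sigma=\de V^+\setminus Z$ is a real analytic hypersurface disjoint from the closure of $V^+\setminus G$. Near $y\in\Sigma$, the set $V^+$ contains at least one side of $\Sigma$. If $\ell$ is supporting at $\pi(y)$, then $\Re\ell\circ\pi$ is pluriharmonic, positive on $V^+$ and zero at $y$. By Hopf's lemma its differential at $y$ is nonzero. So $V^+$ is locally exactly one side of $\Sigma$.

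The nearest point in $\Sigma$ and the signed distance, taken in an affine embedding of $V$, give analytic semialgebraic coordinates $(y,t)$ near $\Sigma$, in which $V^+=\{t>0\}$. Since $\Re\ell\circ\pi\geq0$ on $\Sigma$, we obtain
\begin{equation}\label{hopf}
d(\ell\circ\pi)_y\in\R_{>0}\cdot\de t_y\qquad\text{for $y\in\Sigma$ and $\ell$ supporting at $\pi(y)$}.
\end{equation}

By Puiseux's theorem with parameters (see \cite{Paw}), we can enlarge $Z$, keeping $\dim Z\leq 2m-2$, so that near every point of $\Sigma$ each $u\in\UU$ has the form
\begin{equation}\label{puiseux}
u(y,t)=t^{e}\,\tilde u(y,t^{1/q}),\qquad t>0 .
\end{equation}
Here $e\in\Q$, $q$ is a positive integer, and $\tilde u$ is analytic across $t=0$ and either nowhere zero or identically zero. In the latter case we take $e=0$. The exponent $e$ is constant on each of the finitely many components of $\Sigma$, and $u^\flat(y)=\tilde u(y,0)$ is analytic and semialgebraic on $\Sigma$.

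\smallskip
\noindent{\em Step 2: a Levi leaf.}
By \eqref{hopf} and semialgebraic choice, there is a semialgebraic family $\ell_y$, $y\in\Sigma$, of supporting functions at $\pi(y)$ with $d(\ell_y\circ\pi)_y=\de t_y$. Fix $p\in\Sigma$ near which this family is analytic and the Levi form of $\Sigma$ has constant rank. Put $z=\pi(p)$, $\Lambda=\Lambda_z$ and $\ell=\ell_p$.

Let $v\in T_pV$ satisfy $w=d\pi_p(v)\in\Lambda$, and extend $v$ as a constant vector field in holomorphic coordinates. The function $y\mapsto\Re\ell_y(z)$ is nonnegative and vanishes at $p$, so it is $O(|y-p|^2)$. By \eqref{disc}, also $\ell_y'(w)=O(|y-p|^2)$. Therefore, for $y\in\Sigma$,
$$
\de t_y(v)=\ell_y'(d\pi_y(v))=\ell'\bigl(d\pi_y(v)-w\bigr)+O(|y-p|^2).
$$
The first term on the right is holomorphic in $y$ and vanishes at $p$. Hence $v$ is complex tangent to $\Sigma$ at $p$ and lies in the kernel of the Levi form.

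When the Levi form has constant rank, its kernels are the tangent spaces of a foliation by complex submanifolds \cite{Fr}. Let $\mathcal L\subset\Sigma$ be the local leaf through $p$. We have shown that $d\pi_p^{-1}(\Lambda)\subset T_p\mathcal L$. On the other hand $\pi(\mathcal L)\subset\ov C$, and so $\mathcal L\subset\pi^{-1}(z+\Lambda)$. By the implicit function theorem, $\pi^{-1}(z+\Lambda)$ lies near $p$ in a submanifold with tangent space $d\pi_p^{-1}(\Lambda)$. It follows that $\pi^{-1}(z+\Lambda)=\mathcal L$ near $p$, and that $T_p\mathcal L=d\pi_p^{-1}(\Lambda)$.

\smallskip
\noindent{\em Step 3: the data in lower dimension.}
Let $L$ be the irreducible component of $\pi^{-1}(z+\Lambda)$ through $p$. By Step 2, $\dim L<m$, and $L$ has a nonempty smooth affine Zariski open subset $V_1$ along which
$$
d(\ell\circ\pi)\neq0 \text{ in } T^*V,\qquad d\pi^{-1}(\Lambda)=TV_1,\qquad \DD_1=\DD\cap TV_1\text{ is a subbundle}.
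$$
The set $V_1^+=V_1\cap\pi^{-1}(C_z)$ is not empty, so $(C_z,V_1,\pi,\DD_1)$ are data of the same kind as before. We claim that $V_1^+\subset\de V^+$.

Let $\tilde\ell$ be any supporting function at $z$. At the points of $L$ near $p$, \eqref{hopf} gives $d(\tilde\ell\circ\pi)=\mu\, d(\ell\circ\pi)$ with $\mu>0$. The function $\mu$ is holomorphic and real, hence constant. Since $L$ is irreducible, the identity holds with this constant along all of $L$.

Now let $y\in V_1^+$ and choose $v\in T_yV$ with $d(\ell\circ\pi)(v)=1$. The supporting functions at $\pi(y)$ are those at $z$, and each of them satisfies $\tilde\ell'(d\pi(v))>0$. By the separation theorem, the ray from $\pi(y)$ in the direction $d\pi(v)$ meets $C$. By convexity, $C$ contains a truncated open cone around this ray. Thus a curve leaving $y$ with velocity $v$ enters $V^+$ at once, and the claim follows.

As $p\notin Z$ and $L$ is irreducible, $Z\cap L$ is nowhere dense in $L$. Hence $G_1=V_1^+\setminus Z$ is dense and open in $V_1^+$, and $G_1\subset\Sigma$. For $y\in G_1$, the symbols $B_y$ and $\|\cdot\|_y$ will refer to the new data.

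\smallskip
\noindent{\em Step 4: the estimate.}
Let $h=\Re\ell\circ\pi$ and $\kappa=\de h/\de t|_{t=0}$. The function $\kappa$ is analytic and semialgebraic on $\Sigma$, and positive on $G_1$ by \eqref{hopf}.

Fix $y\in G_1$, and let $x=(y,t)$ with $t\to0^+$. The vectors $v\in B_x$ stay bounded. Any limit $v_0$ of such vectors lies in $\DD_y$ and satisfies $\pi(y)+\zeta\,d\pi(v_0)\in\ov C$ for $|\zeta|<1$. So $d\pi(v_0)\in\Lambda$, that is, $v_0\in\DD_1$. This open disc has its centre in $C_z$, and hence lies in $C_z$ by convexity. Thus $v_0\in B_y$.

Write $v=(v',\tau)$ in the coordinates $(y,t)$. The restriction $h|_\Sigma$ vanishes at $y$ together with its differential, so
$$
h(x)=\kappa(y)t+O(t^2),\qquad dh(v)=\bigl(\kappa(y)+O(t)\bigr)\tau+t\,d\kappa(v')+O(t^2).
$$
By \eqref{disc} we have $|dh(v)|\leq h(x)$, whence
$$
|\tau|/t\leq1+|d\kappa(v')|/\kappa(y)+O(t).
$$
In particular $\tau/t$ is bounded, and $v'$ has the same limits as $v$. Differentiating \eqref{puiseux} gives
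$$
t^{-e}du(v)=e\,u^\flat(y)\,\tau/t+du^\flat(v')+o(1).
$$
Therefore
\begin{equation}\label{est}
\limsup_{t\to0^+}\ t^{-e}\|du\|_{(y,t)}\leq|e|\,|u^\flat(y)|\left(1+\frac{\|d\kappa\|_y}{\kappa(y)}\right)+\|du^\flat\|_y .
\end{equation}

\smallskip
\noindent{\em Step 5: conclusion.}
Apply the inductive hypothesis to the restrictions to $G_1$ of $\kappa$ and of all the $u^\flat$. We get a sequence $y_\nu\in G_1$, convergent in $V_1$, and a constant $K_1$. Passing to a subsequence, we may assume that all $y_\nu$ lie in one component of $\Sigma$, so that each $u$ has a fixed exponent $e$.

Put $x_\nu=(y_\nu,t_\nu)$, where $t_\nu>0$ tends to zero fast enough. Then $x_\nu\in G$, the sequence converges in $V$, and \eqref{est} gives (a) with $K=1+K_1+(1+K_1)\max|e|$. If $e<0$, we can arrange that $|u(x_\nu)|\to\infty$. If $e>0$, we can arrange that $u(x_\nu)\to0$, and then $\|du\|_{x_\nu}\to0$ by (a). If $e=0$, we can arrange by \eqref{est} that
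$$
|u(x_\nu)-u^\flat(y_\nu)|\leq1/\nu,\qquad \|du\|_{x_\nu}\leq\|du^\flat\|_{y_\nu}+1/\nu .
$$
In this case (b) for $u$ follows from (b) for $u^\flat$.
\end{proof}

\section{Homogeneous submanifolds of homogeneous bounded domains}\label{sechom}

Let $(\Omega,g_\Omega)$ be a homogeneous bounded domain of dimension $N$. We use three known facts. For the first two see \cite[Theorem 2]{Dor}, \cite[Chapter 2]{PS} and the summary in \cite[proof of Theorem 4]{DIL}.

\begin{itemize}
\item[(H1)] A split solvable group $S$ of holomorphic isometries acts simply transitively on $\Omega$. One can realize $\Omega$ as a Siegel domain in $\C^N$ on which $S$ acts by complex affine maps. This domain is convex and contains no complex line. The Lie algebra of $S$ is $\gs=\mathfrak a\oplus[\gs,\gs]$, where $[\gs,\gs]$ acts nilpotently and $\mathfrak a$ has a basis acting diagonally with eigenvalues in $\{0,\frac12,1\}$.

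\item[(H2)] Fix $o\in\Omega$ and identify $T_o\Omega$ with $\gs$, with complex structure $j$. Every $S$-invariant \K\ metric is given at $o$ by $\beta([jv,w])$ for some $\beta\in\gs^*$. A split solvable Lie algebra with an integrable complex structure and a Hermitian inner product of this form is called a {\em normal $j$-algebra}, and every such algebra comes from a homogeneous bounded domain. By its root space decomposition, it has nonzero elements $e_1,\dots,e_r$ with $[je_i,e_i]=e_i$, and an orthonormal basis each of whose vectors $v$ satisfies $[jv,v]\in\R e_i$ for some $i$.

\item[(H3)] (Ishi, see \cite[Theorem 3.1]{LM}.) On the Siegel domain the \K\ form of $g_\Omega$ is $\frac i2\de\bar\de\sum_k\gamma_k\log F_k$. The $\gamma_k$ are real numbers, and the $F_k$ are rational functions of $(z,\bar z)$, positive and analytic on $\Omega$. For the Bergman metric the $\gamma_k$ are integers.
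\end{itemize}

From now on $\Omega$ is this Siegel domain. By (H1), the group $S$, the domain $\Omega$ and the $S$-invariant vector fields are semialgebraic. By a {\em model} we mean an orbit $M_0=H\cdot o$, where $H\subset S$ is the connected subgroup with Lie algebra a nonzero $j$-invariant subalgebra $\gh\subset\gs$. It is a closed complex submanifold. The $n$-dimensional models are parametrized by a compact real algebraic subset $\mathcal H_n$ of a Grassmannian of $\gs$.

Fix an $S$-invariant orthonormal frame $E_1,\dots,E_{2N}$ of $\Omega$. Given a germ $Y$ of complex submanifold of $\Omega$, let $\Pi$ be the matrix, in this frame, of the orthogonal projection onto $TY$. Let $\delta_a$ denote differentiation along the tangent field $\Pi E_a$.

\begin{lem}\label{frame}
The components of a covariant natural tensor of $Y$ on the vectors $\Pi E_a$ are polynomials, independent of $Y$, in the entries of $\Pi,\ \delta_a\Pi,\ \delta_a\delta_b\Pi,\dots$ On a model, $\Pi$ is constant. If $Y_\nu$ are $n$-dimensional germs such that $\Pi\to\Pi_0$ and all $\delta_a\Pi\to0$ at their base points, then $\Pi_0$ is the matrix of an $n$-dimensional model.
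\end{lem}

\begin{proof}
The complex structure and the Levi-Civita connection $\nabla^\Omega$ have constant coefficients in the frame, and the connection of $Y$ is $\Pi\nabla^\Omega$. This gives the first assertion. The second follows from invariance. For the third, pass to the limit in the identity $(1-\Pi)[\Pi E_a,\Pi E_b]=0$, which holds on each $Y_\nu$. The terms containing derivatives of $\Pi$ disappear, so the image of $\Pi_0$ is a subalgebra of $\gs$. It is $j$-invariant and has real dimension $2n$.
\end{proof}

\begin{prop}\label{models}
Every model has negative definite Ricci tensor. The scalar curvatures of the models form a finite set.
\end{prop}

\begin{proof}
With the restrictions of $j$ and $\beta$, the algebra $\gh$ is a normal $j$-algebra. So $M_0$ is biholomorphic to a homogeneous bounded domain. Its volume form and its Bergman kernel form are both $H$-invariant, hence proportional. Thus $g_B=-\Ric$ is the Bergman metric of $M_0$, up to a positive rational factor fixed by conventions. In particular it is positive definite.

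Apply (H2) to $\gh$. If $v$ is a unit vector with $[jv,v]\in\R e_i$, applying $\beta$ gives $[jv,v]=e_i/|e_i|^2$. Applying the linear form of $g_B$ then gives $g_B(v,v)=g_B(e_i,e_i)/|e_i|^2$. Hence $-s$ is a sum of $2\dim_\C M_0$ numbers of this form.

Let $e=e_i$. The orbit through $o$ of the group generated by $e$ and $je$ is a hyperbolic plane of curvature $-1/|e|^2$. It is the image of a holomorphic map $\iota$ from the upper half-plane to $\Omega$ which intertwines the real translations with $\exp(\R e)$ and satisfies
$$
\iota^*g_\Omega=|e|^2\,\frac{|d\zeta|^2}{(\Im\zeta)^2}.
$$
Since $e\in[\gs,\gs]$ acts nilpotently, $\iota$ is polynomial. So each $F_k\circ\iota$ is an integer power of $\Im\zeta$ times a rational function which is finite and nonzero at a general real point. Comparing the double poles along the real axis in (H3), we find $|e|^2\in\sum_k\Q\gamma_k$. The same argument for the domain $(M_0,g_B)$ gives $g_B(e,e)\in\Q$.

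Thus the scalar curvature takes countably many values on $\mathcal H_n$. By Lemma \ref{frame} it is a semialgebraic function on $\mathcal H_n$, so it takes finitely many. Finally, $n\leq N$.
\end{proof}

\section{Proof of Theorem \ref{mainteor}}\label{secmain}

Let $\varphi:M\to\Omega$ be a holomorphic isometry. The metric $g$ is real analytic, so it is enough to prove the theorem when $M$ is a small ball in $\C^n$. Composing $\varphi$ with an element of $S$ and shrinking $M$, we may assume that the numerators and denominators of the $F_k$ do not vanish on $\varphi(M)$. We write $\det g$ for the determinant of the Hermitian matrix of $g$.

Let $\chi:M\to\C^q$ be an auxiliary holomorphic map, and put $\psi=(\varphi,\chi)$. Denote by $W_k$ the complex Zariski closure of the set of jets
$$
j^k\psi(z)=\bigl(\de^\alpha\psi(z)\bigr)_{|\alpha|\leq k},\qquad z\in M .
$$
It is irreducible, because the holomorphic functions on $M$ form an integral domain.

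\begin{lem}\label{transfer}
Let $R(x,\bar x)$ be a rational function of a $k$-jet and of its conjugate, whose denominator does not vanish identically on $j^k\psi(M)$. If $R$ vanishes along $j^k\psi(M)$, then it vanishes at every point of $W_k$ to which it extends continuously.
\end{lem}

\begin{proof}
Let $Q$ be the numerator. By polarization, $Q(j^k\psi(z),\ov{j^k\psi(w)})=0$ for all $z,w\in M$. Taking the Zariski closure in each variable in turn, $Q(x,\bar y)=0$ for all $x,y\in W_k$. Since $W_k$ is irreducible, the zero set of the denominator is nowhere dense in $W_k$.
\end{proof}

By (H3), the coordinate components of any natural tensor of $\varphi^*g_\Omega$ are rational functions of this kind when $k$ is large. They are continuous on the set of all jets of immersions into $\Omega$.

\begin{prop}\label{mainprop}
Let $k\geq2$ and let $W'\subsetneq W_k$ be Zariski closed. There are germs of holomorphic maps $\psi_\nu=(\varphi_\nu,\chi_\nu)$ at $0\in\C^n$, with $\varphi_\nu$ an immersion into $\Omega$, such that the following hold at $0$, where $g_\nu=\varphi_\nu^*g_\Omega$.
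\begin{itemize}
\item[(1)] The $k$-jets of $\psi_\nu$ lie in $W_k$ and converge to a point of $W_k\setminus W'$.
\item[(2)] The least eigenvalue of the matrix of $g_\nu$ tends to $\infty$.
\item[(3)] The matrices $\Pi$ of $\varphi_\nu$ converge to that of an $n$-dimensional model $M_0$, and $\delta_{a_1}\cdots\delta_{a_l}\Pi\to0$ for $1\leq l\leq k-1$.
\item[(4)] The differentials of $\log\det g_\nu$ and of all $\log F_i\circ\varphi_\nu$ have bounded $g_\nu$-norm.
\end{itemize}
\end{prop}

\begin{proof}
The projection $\rho:W_k\to W_{k-1}$ is dominant. Choose a nonempty smooth affine Zariski open set $V\subset W_k\setminus W'$ on which $\rho$ is a submersion into the smooth locus of $W_{k-1}$, and on which the first order $\varphi$-component of the jet has rank $n$. Let $\pi:V\to\C^N$ be the $\varphi$-component of order zero. The jets of $\psi$ are Zariski dense, so $V^+=\pi^{-1}(\Omega)\neq\emptyset$.

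For $x=(x_\alpha)\in V$ and $1\leq i\leq n$, consider the total derivative vector $(x_{\alpha+\epsilon_i})_{|\alpha|\leq k-1}$, where $\epsilon_i$ is the $i$-th unit multi-index. It is tangent to $W_{k-1}$ at $\rho(x)$, because this is an algebraic condition which holds for the jets of $\psi$. As $V$ is affine and $\rho$ is a submersion, these vectors lift to algebraic vector fields $D_1,\dots,D_n$ on $V$. They span a subbundle $\DD$ on which $d\pi$ is injective.

For $x\in V^+$ let $\psi_x=(\varphi_x,\chi_x)$ be the polynomial map of degree at most $k$ with jet $x$ at $0$. Let $u$ be a smooth function of $(k-1)$-jets, regarded also as a function on $V^+$. Under the identification $\de/\de z_i\mapsto D_i(x)$, the differential at $0$ of $u\circ j^{k-1}\psi_x$ is $du|_{\DD_x}$. Moreover, the sets
$$
\{w\in\C^N\mid z+\zeta w\in\Omega\text{ for }|\zeta|<1\},\qquad z\in\Omega,
$$
are bounded neighbourhoods of $0$ in $T_z\Omega$. They are permuted transitively by $S$, which acts by affine isometries. Hence $\|du\|_x$ is comparable, with constants independent of $x$, to the $\varphi_x^*g_\Omega$-norm of $d(u\circ j^{k-1}\psi_x)$ at $0$.

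Apply Theorem \ref{key} with $C=\Omega$, $G=V^+$ and the following analytic semialgebraic functions of the $(k-1)$-jet: the real and imaginary parts of the components of $\pi$, the functions $F_i\circ\pi$, the determinant of the induced metric, and the entries of $\delta_{a_1}\cdots\delta_{a_l}\Pi$ for $0\leq l\leq k-2$. Put $\psi_\nu=\psi_{x_\nu}$.

Then (1) holds, and (4) follows from (a). The sequence $\pi(x_\nu)$ is bounded, so (b) gives $|d\varphi_\nu(v)|\leq o(1)|v|_{g_\nu}$ uniformly in $v\in\C^n$, with the Euclidean norm on the left. Since the differentials $d\varphi_\nu$ at $0$ converge to an injective linear map, (2) follows.

The entries of $\Pi$ are bounded, so (b) gives $\delta_a\Pi\to0$. In particular the entries of $\delta_a\Pi$ are bounded, and (b) applies to them in turn. Continuing in this way, all the derivatives in (3) tend to zero. Along a subsequence $\Pi$ converges, and Lemma \ref{frame} provides the model.
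\end{proof}

Given finitely many natural tensors, we shall always take $k$ so large that, by (3) and Lemma \ref{frame}, their components for $g_\nu$ at $0$, on the vectors $\Pi E_a$, converge to those for $M_0$. In particular their $g_\nu$-norms are bounded.

\begin{proof}[Proof of Theorem \ref{mainteor}]
\emph{Proof of (i).}
Consider finitely many natural tensors which vanish on $M$, and apply Proposition \ref{mainprop} with $\psi=\varphi$. By Lemma \ref{transfer} these tensors vanish for $g_\nu$ at $0$. Hence they vanish on the limit model. For each natural tensor, the models on which it vanishes form a closed subset of $\mathcal H_n$. We have shown that the closed sets given by the tensors vanishing on $M$ have the finite intersection property. Since $\mathcal H_n$ is compact, they have a common point $M_0$.

\smallskip
\noindent\emph{Proof of (ii).}
Suppose that $f$ is not constant and that
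\begin{equation}\label{abc}
a|\nabla f|^2+b\,\Delta f+cf=I(g)
\end{equation}
for a curvature invariant $I$. Write $X=\nabla f=\xi+\bar\xi$, where $\xi=\sum\xi^i\de/\de z_i$ is holomorphic. Let $\Phi=\sum\gamma_k\log F_k\circ\varphi$. The definition of the gradient gives $\bar\de f=\frac12\bar\de(\xi\Phi)$. So there is a holomorphic function $h$ with
\begin{equation}\label{pot}
f=\tfrac12\,\xi\Phi+h,\qquad
\Delta f=2\Re\Bigl(\sum_i\frac{\de\xi^i}{\de z_i}+\xi\log\det g\Bigr).
\end{equation}
Apply Proposition \ref{mainprop} with $\chi=(\xi^1,\dots,\xi^n,h)$, taking for $W'$ the set where the value of $\xi$ is zero. Let $X_\nu\in T_0\C^n$ be the vector given by the first $n$ components of $\chi_\nu(0)$. By (1) it converges to a nonzero vector, so (2) yields
\begin{equation}\label{blow}
|X_\nu|_{g_\nu}\to\infty .
\end{equation}

Suppose first that $a\neq0$. Substituting \eqref{pot} in \eqref{abc} gives a rational identity for the jets of $\psi$. By Lemma \ref{transfer} it holds for the jet of $\psi_\nu$ at $0$. By (1) and (4), the right hand sides of \eqref{pot}, evaluated on this jet, are $O(1+|X_\nu|_{g_\nu})$. Since $I(g_\nu)$ is bounded at $0$, we get $|X_\nu|^2_{g_\nu}=O(1+|X_\nu|_{g_\nu})$. This contradicts \eqref{blow}.

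Suppose now that $a=0$ and $bc\geq0$. A Killing potential satisfies the Bochner identity $\nabla\Delta f=-2\,\Ric(\nabla f)$, with $\Ric$ viewed as an endomorphism. So the gradient of \eqref{abc} is
$$
cX-2b\,\Ric(X)=\nabla I(g).
$$
By Lemma \ref{transfer} this holds at $0$ for $X_\nu$ and $g_\nu$. By (3) and Proposition \ref{models}, there is $\varepsilon>0$ such that $\Ric_{g_\nu}\leq-\varepsilon g_\nu$ at $0$ for large $\nu$. As $bc\geq0$, it follows that
$$
(|c|+2\varepsilon|b|)\,|X_\nu|_{g_\nu}\leq|\nabla I(g_\nu)|_{g_\nu}.
$$
The right hand side is bounded and $(b,c)\neq0$, which again contradicts \eqref{blow}.

Finally, the trace of \eqref{Tsol} says that $\Delta f$ is a curvature invariant. This is the case $(a,b,c)=(0,1,0)$.

\smallskip
\noindent\emph{Proof of (iii).}
Apply (ii) with $f=s$ and $(a,b,c)=(0,0,1)$. We find that $s$ equals a constant $s_0$. By (i), the invariant $s-s_0$ vanishes on a model, and Proposition \ref{models} completes the argument.

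\smallskip
\noindent\emph{Proof of (iv).}
We show that $A=L_XJ$ vanishes. The tensor $L_Xg=\Ric_g-\lambda g$ is $J$-invariant and its associated $2$-form is closed. So locally $g+\varepsilon L_Xg$ is \K\ for $J$ when $\varepsilon$ is small. The first variation of the Levi-Civita connection along this path is $L_X\nabla$, which therefore commutes with $J$. Taking the Lie derivative of $\nabla J=0$ gives $\nabla A=0$.

Hence $A$ commutes with all curvature endomorphisms. On a \K\ manifold $J\circ\Ric$ is a linear combination of these. Since $AJ=-JA$, we get $A\circ\Ric+\Ric\circ A=0$.

If $A\neq0$, then $A$ is nowhere zero, and the operator $B\mapsto B\circ\Ric+\Ric\circ B$ on $\operatorname{End}(TM)$ is everywhere singular. Its determinant is $\prod_{i,l}(r_i+r_l)$, where the $r_i$ are the eigenvalues of $\Ric$. This is a symmetric polynomial in the $r_i$, hence a curvature invariant. By (i) it vanishes on a model, which is impossible because the Ricci tensor of a model is negative definite.

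Thus $X$ is real holomorphic, and $g$ is KE by Theorem B. The Einstein constant is negative by (iii).

\smallskip
\noindent\emph{Proof of (v).}
Suppose that $\eta$ exists. Shrinking $M$, we may assume that it takes values in a product of standard affine charts of $P$. There the coefficients of $g_P$ are rational functions of the coordinates and their conjugates, with nowhere vanishing denominators. Equality of the Ricci forms means that
$$
\det g=\pm|h|^2\det(\eta^*g_P)
$$
for a holomorphic function $h$. Apply Proposition \ref{mainprop} with $\chi=(\eta,h)$. By Lemma \ref{transfer} the same identity holds for the jet of $\psi_\nu$ at $0$. Its right hand side is bounded by (1), while its left hand side tends to $\infty$ by (2). This contradiction completes the proof.
\end{proof}

\end{document}
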